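\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lev}{lev}
\numberwithin{equation}{section}

\begin{document}

\title{The critical dimension for transience of Feller processes\\ with decomposable symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Chung-Fuchs theorem, every genuinely $d$-dimensional L\'evy process is transient when $d\geq3$. We find the corresponding threshold for Feller processes with symbol $a_1(x)\psi_1(\xi)+\dots+a_k(x)\psi_k(\xi)$ and, more generally, for arbitrary adapted switching among $k$ genuinely $d$-dimensional L\'evy processes or random walks. All such processes are transient if, and only if, $d\geq\max\{3,2k\}$. No moment, symmetry or regularity assumption is made. For centered steps with a moment of order greater than two, the threshold is known to be $\max\{3,k+1\}$. We show that a single heavy-tailed step distribution, together with $k-1$ Gaussian ones, can produce recurrence in dimension $2k-1$.
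\end{abstract}

\section{Introduction}\label{s1}

This paper is concerned with the dimension from which a spatially inhomogeneous process is forced to be transient. Let $\{F_t\}_{t\geq0}$ be a conservative Feller process on $\R^d$ whose generator has $C_c^\infty(\R^d)$ in its domain. On these functions the generator is a pseudo-differential operator. Its \emph{symbol} $q(x,\xi)$ is, for each fixed $x$, the exponent of a L\'evy process. We consider \emph{decomposable} symbols (see \cite{Kol} and \cite{Kuhn}), that is,
\begin{equation}\label{eq:symbol}
q(x,\xi)=\sum_{i=1}^k a_i(x)\psi_i(\xi),
\end{equation}
where
$$\psi_i(\xi)=-\ii\langle b_i,\xi\rangle+\frac12\langle\xi,c_i\xi\rangle+\int_{\R^d}\left(1-e^{\ii\langle\xi,z\rangle}+\ii\langle\xi,z\rangle1_{\{|z|\leq1\}}\right)\nu_i(dz)$$
are L\'evy exponents. We write $\A_i$ for the generator associated with $\psi_i$, and we use the following conditions:
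\begin{description}
\item[(D1)] the functions $a_i$ are nonnegative, bounded and Borel measurable, and $\inf_x\sum_ia_i(x)>0$;
\item[(D2)] each $\psi_i$ is \emph{genuinely $d$-dimensional}, that is, $\mathrm{Re}\,\psi_i$ does not vanish identically on any line through the origin.
\end{description}
If $\psi_i=1-\hat\mu_i$, where $\hat\mu_i$ is the characteristic function of a probability measure $\mu_i$, then (\textbf{D2}) says that the support of $\mu_i$ spans $\R^d$.

For $k=1$, the theorem of Chung and Fuchs \cite{CF} gives transience for all $d\geq3$, with no further assumption. Extensions to Feller processes were proposed by Schilling and Wang \cite{SW} and by Sandri\'c \cite{San,San2}. They are formulated in terms of $\inf_x\mathrm{Re}\,q(x,\xi)$ and $\sup_x|q(x,\xi)|$, and they lead again to the threshold $d\geq3$ (see \cite[Theorems 1.3 and 2.8]{San}). In that generality the conclusion cannot hold. Indeed, an elliptic diffusion whose generator outside a ball is the Gilbarg-Serrin operator $\Delta+c\,\partial_r^2$ (see \cite{GS}) is recurrent when $c\geq d-2$. The threshold must therefore depend on how much freedom the symbol has as a function of $x$. In (\ref{eq:symbol}) this freedom is measured by $k$.

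The same question has been studied for walks which choose each step, according to their past, from one of $k$ distributions. For the line, see \cite{DKL} and \cite{KL}. Motivated by a question in \cite{BKS} about two distributions in $\R^4$, Peres, Popov and Sousi \cite{PPS} asked how many centered $d$-dimensional distributions are needed to produce a recurrent walk. They showed that $d$ suffice. Assuming a moment of order greater than two, they proved transience for $d\geq2k+1$, and also for $k=2$ and $d\geq3$. Under the same assumption, their trace criterion and a theorem of Eldan, Nazarov and Peres \cite{ENP} give the sharp threshold $d\geq\max\{3,k+1\}$. That argument is based on covariance matrices. Here we solve the problem in the generality of the Chung-Fuchs theorem, where the answer is different.

The following definition covers both settings.

\begin{definition}\label{d:switch}
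A c\`adl\`ag process $\{X_t\}_{t\geq0}$ in $\R^d$, adapted to a right-continuous filtration, is a \emph{switching process} for $\psi_1,\dots,\psi_k$ if there are progressively measurable weights $p_i(t)\geq0$ with $\sum_ip_i(t)=1$, such that
$$f(X_t)-\int_0^t\sum_{i=1}^kp_i(s)\A_if(X_s)\,ds$$
is a martingale for all $f\in C_c^\infty(\R^d)$. The family $\psi_1,\dots,\psi_k$ is \emph{uniformly transient} if
$$\sup_{X}\,\E\int_0^\infty1_{\{|X_t|\leq r\}}\,dt<\infty\quad\textrm{for all }r>0,$$
where the supremum is over all switching processes, with any initial distribution.
\end{definition}

Under (\textbf{D1}), a Feller process with symbol (\ref{eq:symbol}) becomes a switching process when it is run with the clock $\int_0^t\sum_ia_i(F_s)ds$, which is comparable with $t$. An \emph{adapted walk} with step distributions $\mu_1,\dots,\mu_k$ is a sequence whose next increment, given the past of some filtration, has one of these laws or a mixture of them. Run with a Poisson clock, it is a switching process for $\psi_i=1-\hat\mu_i$. Thus uniform transience gives transience of all these processes. It also implies that $|X_t|\to\infty$ a.s.\ (see Section \ref{s2}).

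Our main results are the following two theorems.

\begin{theorem}\label{t:trans}
If $d\geq\max\{3,2k\}$, then any $k$ genuinely $d$-dimensional L\'evy exponents form a uniformly transient family. In particular, every Feller process with a symbol (\ref{eq:symbol}) satisfying (\textbf{D1}) and (\textbf{D2}) spends a finite expected time in each bounded set, uniformly in its starting point.
\end{theorem}

\begin{theorem}\label{t:rec}
Let $k\geq2$, $0<\alpha<2$ and $d<2(k-1)+\alpha$. There exist symmetric probability measures $\mu_1,\dots,\mu_k$ on $\R^d$ with positive densities, and smooth functions $a_i\geq0$ with $\sum_ia_i=1$, such that
\begin{enumerate}
\item[(i)] $\mu_1,\dots,\mu_{k-1}$ are Gaussian;
\item[(ii)] $\mu_k$ has all moments of order less than $\alpha$, and $1-\hat\mu_k(\xi)$ is comparable with $\min\{1,|\xi|^\alpha\}$;
\item[(iii)] the Markov chain with step distribution $\sum_ia_i(x)\mu_i$ and the Feller process with symbol $\sum_ia_i(x)(1-\hat\mu_i(\xi))$ are Harris recurrent: from every starting point they a.s.\ visit every set of positive Lebesgue measure.
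\end{enumerate}
\end{theorem}

For $1<\alpha<2$ these measures are centered, and every $d\leq2k-1$ is allowed. Together with the recurrence of Brownian motion for $d\leq2$, this gives the complete answer.

\begin{corollary}\label{c:main}
Every family of $k$ genuinely $d$-dimensional L\'evy exponents is uniformly transient if, and only if, $d\geq\max\{3,2k\}$. For $d\geq3$, the least number of genuinely $d$-dimensional step distributions which generate a recurrent adapted walk is $\lfloor d/2\rfloor+1$. This number is the same if the distributions are required to be symmetric and to have a mean.
\end{corollary}

For example, two genuinely four-dimensional random walks can never be combined into a recurrent one. Two symmetric three-dimensional walks can, even if one is Gaussian and the other has a moment of a prescribed order less than two.

The starting point of the proof is the following Chung-Fuchs type condition.

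\begin{proposition}\label{p:test}
The family $\psi_1,\dots,\psi_k$ is uniformly transient if
\begin{equation}\label{eq:test}
\int_{\{|\xi|<r\}}\frac{d\xi}{|\psi_1(\xi)\cdots\psi_k(\xi)|}<\infty\quad\textrm{for some }r>0.
\end{equation}
\end{proposition}

This is the easy part. It is an analytic form of the counting argument in \cite[Proposition 1.4]{PPS}, and such products are familiar from the theory of additive L\'evy processes \cite{KX}. It gives Theorem \ref{t:trans} for $d>2k$. For exponents of the orders occurring in Theorem \ref{t:rec}, it gives transience when $d>2(k-1)+\alpha$, so the bound $2(k-1)+\alpha$ there cannot be increased.

The difficult case of Theorem \ref{t:trans} is $d=2k\geq4$, where the integral in (\ref{eq:test}) may diverge. We show that divergence forces long ranges of scales on which all $k$ processes are almost Gaussian. Their covariances on such a range may have a very large condition number $K$, so the qualitative result of \cite{ENP} is not enough. From $O(\log K)$ quadratic forms we build a common superharmonic function which decays with an exponent of order $1/\log K$. This makes each range a barrier, and the product integral controls how often the process can try to cross it.

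The proof of Theorem \ref{t:rec} uses $k-1$ planar Brownian motions. A planar Brownian motion hits one of $\log(1/r)$ discs of radius $r$, placed along a lattice, about as easily as it hits a segment. The last process has jumps in these lattices and can move the disc that was hit to the origin. It can do this for all the planes, while also controlling one more coordinate.

Section \ref{s2} contains the proofs of Proposition \ref{p:test} and Theorem \ref{t:trans}, and Section \ref{s3} contains the proof of Theorem \ref{t:rec}. No result from \cite{San}, \cite{San2} or \cite{SW} is used.

\section{Transience of general switching processes}\label{s2}

In this section, $c$ and $C$ are positive constants which depend only on $\psi_1,\dots,\psi_k$ and may change from line to line. We fix a smooth function $0\leq\chi\leq1$ which equals $1$ for $|x|\leq1$ and $0$ for $|x|\geq2$.

We begin with three remarks. First, by a cutoff, the martingale property in Definition \ref{d:switch} extends to bounded smooth functions with bounded derivatives. Second, the class of switching processes is preserved by translations, and by restarting at a finite stopping time conditionally on an event in its past. Thus estimates which are uniform over the class also hold conditionally at stopping times. Third, Dynkin's formula for $\chi(\cdot/r)$ gives $t_0>0$ such that a process started in $\{|x|\leq r\}$ stays in $\{|x|\leq2r\}$ up to time $t_0$ with probability at least $1/2$. Hence
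$$\PP(|X_t|<r\textrm{ for some }t\geq T)\leq\frac2{t_0}\,\E\int_T^\infty1_{\{|X_t|\leq2r\}}\,dt,$$
and uniform transience implies $|X_t|\to\infty$ a.s.

Fix a Schwartz function $f\geq0$ such that $f\geq1$ on the unit ball and the Fourier transform of $f$ is supported in the unit ball. Put $f_r:=f(\cdot/r)$.

\begin{lemma}\label{l:occ}
Let $r,T>0$ satisfy $kT\max_i\|\A_if_r\|_\infty\leq1/2$, and let $0<\lambda\leq1/T$. Then, for every switching process and every $y\in\R^d$,
$$\E\int_0^\infty e^{-\lambda t}1_{\{|X_t-y|\leq r\}}\,dt\leq CT^{1-k}r^d\int_{\{|\xi|\leq1/r\}}\prod_{i=1}^k\frac1{|\lambda+\psi_i(\xi)|}\,d\xi.$$
\end{lemma}

\begin{proof}
We may take $y=0$. Let $P^i_t$ be the convolution semigroup of $\psi_i$, let $G_i:=\int_0^\infty e^{-\lambda t}P_t^i\,dt$, and put $u:=G_1\cdots G_kf_r\geq0$. By Fourier inversion,
$$\|u\|_\infty\leq Cr^d\int_{\{|\xi|\leq1/r\}}\prod_i|\lambda+\psi_i(\xi)|^{-1}d\xi.$$
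Since $\|P^j_tf_r-f_r\|_\infty\leq t\|\A_jf_r\|_\infty$, a product of at most $k$ operators $P^j_{t_j}$ with $t_j\leq T$ changes $f_r$ by at most $1/2$. The operators commute, so for each $i$
$$(\lambda-\A_i)u=\Big(\prod_{j\neq i}G_j\Big)f_r\geq\tfrac12(T/e)^{k-1}1_{\{|x|\leq r\}}.$$
Finally, Dynkin's formula gives $\E\int_0^\infty e^{-\lambda t}\sum_ip_i(t)(\lambda-\A_i)u(X_t)\,dt\leq\|u\|_\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:test}]
We have $|\lambda+\psi_i|\geq|\psi_i|$, because $\mathrm{Re}\,\psi_i\geq0$. Apply Lemma \ref{l:occ} with a large radius and let $\lambda\to0$.
\end{proof}

Assume (\textbf{D2}) from now on. By compactness of the unit sphere, there is an integer $n_0\geq0$ such that, for all $i$,
\begin{equation}\label{eq:nondeg}
c_i+\int_{\{|z|\leq2^{n_0}\}}zz^T\nu_i(dz)\geq cI,\qquad\textrm{and hence}\qquad\mathrm{Re}\,\psi_i(\xi)\geq c|\xi|^2\ \textrm{ for }|\xi|\leq2^{-n_0}.
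\end{equation}
Thus (\ref{eq:test}) holds if $d>2k$. \emph{In the rest of this section, $d=2k$ and $k\geq2$.} For integers $n\geq n_0$, define
\begin{align*}
M_i(n)&:=c_i+\int_{\R^d}zz^T\min\{1,4^n|z|^{-2}\}\,\nu_i(dz),& b_i(n)&:=b_i+\int_{\{1<|z|\leq2^n\}}z\,\nu_i(dz),\\
\Lambda_n&:=2+\sum_i\tr M_i(n),&\gamma_n&:=\int_{\{2^{-n-1}<|\xi|\leq2^{-n}\}}\frac{d\xi}{|\psi_1(\xi)\cdots\psi_k(\xi)|}.
\end{align*}
The matrices $M_i(n)$ increase with $n$. Moreover, for $n\leq n'$,
\begin{equation}\label{eq:basic}
\nu_i(|z|\geq2^n)\leq4^{-n}\Lambda_n\qquad\textrm{and}\qquad2^n|b_i(n')-b_i(n)|\leq\Lambda_{n'}.
\end{equation}

\begin{lemma}\label{l:shell}
For all $n\geq n_0$, we have $\gamma_n\leq C\Lambda_n^{-1/2}$. If $b_i(n)\neq0$, then also
$$\gamma_n\leq C\left(\frac{\Lambda_n}{2^n|b_i(n)|}\right)^{1/2}.$$
\end{lemma}

\begin{proof}
Put $\phi_i(\zeta):=4^n\psi_i(2^{-n}\zeta)$. Since $d=2k$, the number $\gamma_n$ is the integral of $\prod_i|\phi_i|^{-1}$ over $\{1/2<|\zeta|\leq1\}$. There $|\phi_i|\geq c$, by (\ref{eq:nondeg}). Hence, for each $i$,
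$$\gamma_n\leq C\int_{\{|\zeta|\leq1\}}\frac{d\zeta}{1+|\phi_i(\zeta)|}.$$
Choose $i$ with $S:=\tr M_i(n)\geq c\Lambda_n$. By the L\'evy-Khintchine formula, $S^{-1}\mathrm{Re}\,\phi_i$ is an average, with respect to a probability measure, of functions of the form
$$g(\zeta)=\tfrac12\langle\zeta,e\rangle^2,\quad|e|=1,\qquad\textrm{or}\qquad g(\zeta)=\frac{1-\cos\langle\zeta,w\rangle}{\min\{1,|w|^2\}},\quad w\neq0.$$
Each of these satisfies $\int_{\{|\zeta|\leq1\}}(1+Sg)^{-1}d\zeta\leq CS^{-1/2}$. To see this, integrate first in the direction of $e$ or $w$, using periodicity if $|w|>1$. Jensen's inequality now gives the first bound.

For the second bound, write $2^nb_i(n)=\beta\Lambda_ne$ with $|e|=1$. We may assume that $\beta\geq1$. For $|\zeta|\leq1$ we have $|\mathrm{Im}\,\phi_i(\zeta)+\langle2^nb_i(n),\zeta\rangle|\leq\Lambda_n$. Thus $|\phi_i(\zeta)|\geq\beta^{1/2}$ outside the slab $\{|\langle\zeta,e\rangle|\leq2\beta^{-1/2}\}$, and so $\gamma_n\leq C\beta^{-1/2}$.
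\end{proof}

We now single out the ranges of scales on which the processes are almost Gaussian. Given $n\geq n_0$ and $K\geq\Lambda_n$, put
$$L:=\lceil K^{1/5}\rceil,\qquad\eta:=K^{-1/5},\qquad n':=n+3L.$$
We call $(n,K)$ a \emph{window} if, for all $i$,
\begin{description}
\item[(W1)] $M_i(n')\leq(1+\eta)M_i(n)$;
\item[(W2)] $2^{n'}|b_i(n')|\leq3K$.
\end{description}

\begin{lemma}\label{l:windows}
Suppose that $\sum_n\gamma_n=\infty$, and let $K_*>0$. There are windows $(n_m,K_m)$, $m\geq1$, with $K_*\leq K_1\leq K_2\leq\cdots$, such that
$$n_{m+1}\geq n_m'\qquad\textrm{and}\qquad\sum_{j=n_m}^{n_{m+1}'}\gamma_j\leq K_m.$$
\end{lemma}

\begin{proof}
First, suppose that $\Lambda_\infty:=\sup_n\Lambda_n<\infty$. Then $M_i(n)$ converges, and so does $b_i(n)$, by (\ref{eq:basic}). The limit of $b_i(n)$ is zero, since otherwise $\sum_n\gamma_n<\infty$ by Lemma \ref{l:shell}. Hence $2^n|b_i(n)|\leq\Lambda_\infty$. Fix a large $K$. Then $(n,K)$ is a window for all large $n$, and we take $K_m=K$ and $n_{m+1}=n_m'$. The sum in question is at most $C(6L+1)\leq K$.

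Now suppose that $\Lambda_n\to\infty$. Call $n$ \emph{bad} if $(n,\Lambda_n)$ is not a window. We claim that
\begin{equation}\label{eq:bad}
\sum_{n\ \mathrm{bad}}\gamma_n<\infty.
\end{equation}
Consider a nonempty interval $I_p:=\{n:2^p\leq\Lambda_n<2^{p+1}\}$, and put $L_p:=\lceil2^{(p+1)/5}\rceil$. On $I_p$ we have $\gamma_n\leq C2^{-p/2}$. The last $3L_p$ elements of $I_p$ contribute at most $CL_p2^{-p/2}$, so we consider only those $n\in I_p$ with $n+3L_p\in I_p$.

The function $D(n):=\sum_i\log\det M_i(n)$ is nondecreasing and varies by at most $Cp$ on $I_p$. If (\textbf{W1}) fails at $n$, then $D(n+3L_p)-D(n)\geq c2^{-p/5}$. Summing over $n$, we see that this happens at most $CpL_p2^{p/5}$ times.

Let $n^+:=\max I_p$ and $b:=\max_i|b_i(n^+)|$. By (\ref{eq:basic}), $2^j|b_i(j)-b_i(n^+)|\leq2^{p+1}$ for $j\in I_p$. If (\textbf{W2}) fails at $n$, it follows that $2^{n'}b>2^p$. Thus $b>0$ and $n\geq n^*-3L_p$, where $n^*$ is the least integer with $2^{n^*}b>2^p$. For $j\in I_p$ with $j\geq n^*+p+2$, we have $\max_i2^j|b_i(j)|\geq2^{p+j-n^*-1}$, so Lemma \ref{l:shell} gives $\gamma_j\leq C2^{-(j-n^*)/2}$. Therefore the failures of (\textbf{W2}) contribute at most $C(L_p+p)2^{-p/2}$.

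Altogether, the bad elements of $I_p$ contribute at most $Cp2^{-p/10}$, which proves (\ref{eq:bad}). In particular, infinitely many $n$ are not bad. Let $n_1$ be a large one, put $K_m:=\Lambda_{n_m}$, and let $n_{m+1}$ be the first $n\geq n_m'$ which is not bad. The sum of $\gamma_j$ over $n_m\leq j\leq n_m'$ is at most $CK_m^{1/5-1/2}$. By (\ref{eq:bad}), the sum in the statement is therefore at most $C\leq K_1$.
\end{proof}

In a window, (\ref{eq:basic}) gives
\begin{equation}\label{eq:inwindow}
\Lambda_j\leq2K\qquad\textrm{and}\qquad2^j|b_i(j)|\leq5K,\qquad n\leq j\leq n'.
\end{equation}
Truncating the jumps at $2^j$, we get $\|\A_if_{2^j}\|_\infty\leq CK4^{-j}$. Let $2^n\leq r\leq2^{n'}$ and $N\geq n'$. We apply Lemma \ref{l:occ} with radius $2^j$, where $j=\lceil\log_2r\rceil$, and with $T=c4^j/K$ and $\lambda=4^{-N}$. The set $\{|\xi|\leq2^{-N}\}$ contributes at most $C$ to the integral there. Hence
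\begin{equation}\label{eq:occ}
\E\int_0^{4^N}1_{\{|X_t-y|\leq r\}}\,dt\leq CK^{k-1}r^2\Big(1+\sum_{l:\ r\leq2^l<2^N}\gamma_l\Big),\qquad y\in\R^d.
\end{equation}

The next lemma provides the common superharmonic function. The idea of balancing all covariances by one change of coordinates comes from \cite{PPS} and \cite{ENP}, and the extremal argument in the first step is that of John \cite{John}. The use of several quadratic forms is what makes the constant in (\ref{eq:sub}) independent of $K$. For a positive definite matrix $B$, we write $Q_B(x):=\langle x,Bx\rangle$.

\begin{lemma}\label{l:forms}
Let $K\geq2$, and let $M_1,\dots,M_k$ be symmetric $2k\times2k$ matrices with $I\leq M_i\leq KI$. There is a nonempty family $\mathcal B$ of at most $C\log K$ positive definite matrices, each with condition number at most $K^C$, such that $v:=\sum_{B\in\mathcal B}\log Q_B$ satisfies
\begin{equation}\label{eq:sub}
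\tr(M_i\nabla^2v(x))\geq cH_i(x),\qquad\textrm{where}\quad H_i(x):=\max_{B\in\mathcal B}\frac{\tr(BM_i)}{Q_B(x)},
\end{equation}
for all $i$ and all $x\neq0$. Here $c$ and $C$ depend only on $k\geq2$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We first choose coordinates. Let $\Delta$ be the set of $t\in\R^k$ with $\sum_it_i=1$ and $t_i\geq1/(kK)$. For $t\in\Delta$, let $B(t)$ maximize $\det B$ among positive definite $B$ with $B\leq(t_iM_i)^{-1}$ for all $i$. By strict concavity of $\log\det$, the maximizer is unique, and hence continuous in $t$. We have $B(t)\leq kI$, and $K^{-1}I$ is admissible, so $B(t)$ has condition number at most $(kK)^d$. Send $t$ to the probability vector proportional to $(1/\tr(B(t)M_i))_i$. This is a continuous map of $\Delta$ into itself, so it has a fixed point $t$.

The inequality (\ref{eq:sub}) is invariant under linear changes of coordinates and under multiplication of any $M_i$ or $B$ by a positive number. We may therefore replace $x$ by $B(t)^{1/2}x$ and $M_i$ by $t_iB(t)^{1/2}M_iB(t)^{1/2}$. This changes condition numbers by a factor of at most $K^C$. Now $M_i\leq I$, all the $M_i$ have the same trace $D$, and $I$ maximizes $\det B$ subject to $B\leq M_i^{-1}$ for all $i$.

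Let $E_i:=\ker(I-M_i)$. Then
\begin{equation}\label{eq:john}
I=Z_1+\dots+Z_k,\qquad\textrm{with }Z_i\geq0\textrm{ and }\mathrm{range}(Z_i)\subseteq E_i.
\end{equation}
Otherwise, separation would give a symmetric matrix $S$ with positive trace which is negative definite on every $E_i$. Then, for small $\varepsilon>0$, the matrix $I+\varepsilon S$ would be admissible and would have a larger determinant.

\textbf{Step 2.} For $B>0$, put $N:=B^{1/2}M_iB^{1/2}$ and $\theta:=B^{1/2}x/|B^{1/2}x|$. Then
\begin{equation}\label{eq:logQ}
\tr(M_i\nabla^2\log Q_B(x))=\frac{2\,(\tr N-2\langle\theta,N\theta\rangle)}{Q_B(x)}.
\end{equation}
If $D\geq2+1/16$, this shows that $\mathcal B=\{I\}$ works. Suppose that $D<2+1/16$. Then $\dim E_i\leq2$, so (\ref{eq:john}) writes $I$ as a sum of $2k$ matrices $ww^T$, with two vectors $w$ from each $E_i$. In $\R^{2k}$, such vectors form an orthonormal basis. Thus the $E_i$ are mutually orthogonal planes.

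Let $\Pi_i$ be the orthogonal projection onto $E_i$. The matrix $M_i-\Pi_i$ is nonnegative, acts on $E_i^\perp$, and has trace $\delta:=D-2$. Since $k\geq2$, the space $E_i^\perp$ is nontrivial, and the bound on the condition number gives $K^{-C}\leq\delta<1/16$. Let $\Sigma$ be the set of integer powers of $2$ in $[4\delta,1/(4\delta)]$, and put
$$\mathcal B:=\{\Pi_j+\sigma(I-\Pi_j):1\leq j\leq k,\ \sigma\in\Sigma\}.$$
This family has the required size and condition numbers.

\textbf{Step 3.} Fix $i$, and write $x=x_0+x'$ and $\theta=\theta_0+\theta'$ according to $E_i\oplus E_i^\perp$. After multiplication by a scalar, every $B\in\mathcal B$ is the identity on $E_i$ and has its other eigenvalues in $[4\delta,1/(4\delta)]$. Then $N=\Pi_i+N'$, where $N'\geq0$ acts on $E_i^\perp$ and $\tr N'\leq1/4$. Consequently,
\begin{equation}\label{eq:gain}
H_i(x)\leq\frac3{|x_0|^2+4\delta|x'|^2}\qquad\textrm{and}\qquad\tr N-2\langle\theta,N\theta\rangle\geq\tr N'+\tfrac32|\theta'|^2.
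\end{equation}
In particular, (\ref{eq:logQ}) is nonnegative for every $B\in\mathcal B$, and it is enough to find one large term. Take $B=\Pi_i+\sigma(I-\Pi_i)$, with $\sigma$ chosen as follows. If $\sigma|x'|^2\geq|x_0|^2$ for some $\sigma\in\Sigma$, choose the least such $\sigma$. Then $|\theta'|^2\geq1/2$ and $Q_B(x)\leq2\sigma|x'|^2\leq\max\{4|x_0|^2,16\delta|x'|^2\}$. Otherwise, choose $\sigma=\max\Sigma$. Then $\tr N'=\sigma\delta\geq1/8$ and $Q_B(x)\leq2|x_0|^2$. In both cases, (\ref{eq:logQ}) and (\ref{eq:gain}) give (\ref{eq:sub}).
\end{proof}

We can now show that a window is hard to cross from the outside.

\begin{proposition}\label{p:barrier}
Let $(n,K)$ be a window with $K$ large enough, and put $\rho:=2^{n+L}$ and $R:=2^{n+2L}$. Let $N\geq n'$ satisfy $\sum_{n\leq l<N}\gamma_l\leq K$. Then every switching process with $|X_0|\geq2R$ satisfies
$$\PP(\tau\leq4^N)\leq C/K,\qquad\textrm{where}\quad\tau:=\inf\{t\geq0:|X_t|<\rho\}.$$
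\end{proposition}

\begin{proof}
Put $\ell:=\log K$. We use repeatedly that $2^{-L}$, and even $2^{-cL/\ell}$, decays faster than every power of $K$.

\textbf{Step 1.} We construct a test function. Let $\bar z:=z\min\{1,2^{n'}/|z|\}$, and write $M_i(n')=M_i+S_i$, where
$$M_i:=c_i+\int_{\{|z|\leq2^{n+1}\}}zz^T\nu_i(dz)\qquad\textrm{and}\qquad S_i:=\int_{\{|z|>2^{n+1}\}}\bar z\bar z^T\nu_i(dz).$$
By (\textbf{W1}), $\frac34S_i\leq M_i(n')-M_i(n)\leq\eta(M_i+S_i)$. Hence $S_i\leq3\eta M_i$. Also, $cI\leq M_i\leq2KI$, so Lemma \ref{l:forms} applies after multiplication by a constant. Let $\mathcal B$, $v$ and $H_i$ be given by that lemma, and let $J\leq C\ell$ be the size of $\mathcal B$. Note that $H_i(x)\geq c|x|^{-2}$ and $\langle\nabla v,M_i\nabla v\rangle\leq4J^2H_i$.

Put $\beta:=\varepsilon/(J\ell)$, and let $V$ be the multiple of $e^{-\beta v}$ whose maximum on $\{|x|=\rho/2\}$ is $1$. Since $\beta J^2\leq C\varepsilon$, we can fix $\varepsilon>0$, independently of the window, so that
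\begin{equation}\label{eq:V}
\tr(M_i\nabla^2V)\leq\beta(4\beta J^2-c)H_iV\leq-c\ell^{-2}H_iV.
\end{equation}
The function $V$ is homogeneous of degree $-\kappa$, where $\kappa:=2\varepsilon/\ell$. Since $K^{C\kappa}$ is a constant, the bound on the condition numbers gives
\begin{equation}\label{eq:Vsize}
c(\rho/|x|)^\kappa\leq V(x)\leq C(\rho/|x|)^\kappa.
\end{equation}
Fix a smooth nondecreasing $\varphi$ with $\varphi(t)\leq t$, which equals $t$ on $[0,1]$ and is constant on $[2,\infty)$. Put $U(x):=\chi(x/R)\varphi(V(x))$. Then $U\in C_c^\infty(\R^d)$ and $0\leq U\leq\min\{V,2\}$. Further, $U\geq c$ for $|x|\leq\rho$, $U=V$ for $\rho/2\leq|x|\leq R$, and $U=0$ for $|x|\geq2R$.

\textbf{Step 2.} Let $\rho\leq|x|\leq R$. Then
\begin{align*}
\A_iU(x)={}&\langle b_i(n'),\nabla V(x)\rangle+\tfrac12\tr(c_i\nabla^2V(x))\\
&+\int_{\R^d}\left(U(x+z)-V(x)-\langle z,\nabla V(x)\rangle1_{\{|z|\leq2^{n'}\}}\right)\nu_i(dz).
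\end{align*}
Put $s(z):=\max_{B\in\mathcal B}(Q_B(z)/Q_B(x))^{1/2}$, so that $K^{-C}|z|/|x|\leq s(z)\leq K^C|z|/|x|$. Bounding the maximum by the sum, we get
\begin{equation}\label{eq:s}
\int_{\{|z|\leq2^{n+1}\}}s(z)^2\nu_i(dz)\leq JH_i(x),\qquad\int_{\{|z|>2^{n+1}\}}s(\bar z)^2\nu_i(dz)\leq3\eta JH_i(x).
\end{equation}
As $\beta J\leq1$, we have $|\langle z,\nabla V(x)\rangle|\leq2s(z)V(x)$ for all $z$. If $s(z)\leq1/2$, then, for $0\leq t\leq1$ and $1\leq p\leq3$, the $p$-th derivative of $t\mapsto\log Q_B(x+tz)$ is bounded by $Cs(z)^p$. Hence the $p$-th derivative of $t\mapsto V(x+tz)$ is bounded by $Cs(z)^pV(x)$.

By (\textbf{W2}), the drift term is at most $K^C2^{-L}|x|^{-2}V(x)\leq\eta H_i(x)V(x)$. For $|z|\leq2^{n+1}$ we have $s(z)\leq K^C2^{-L}\leq\eta$. By $U\leq V$, Taylor's formula and (\ref{eq:s}), these jumps and the diffusion term together contribute at most
$$\tfrac12\tr(M_i\nabla^2V(x))+C\eta JH_i(x)V(x).$$
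For $|z|>2^{n+1}$, the integrand is at most
$$Cs(\bar z)^2V(x)+2\cdot1_{\{|x+z|<K^{-k}|x|\}}.$$
Indeed, if $s(\bar z)\leq1/2$, then $|z|\leq2^{n'}$, since otherwise $s(\bar z)\geq K^{-C}2^L>1$. In this case we use Taylor's formula. If $s(\bar z)>1/2$, we use the gradient bound, together with the fact that $V(x+z)\leq CV(x)$ for $|x+z|\geq K^{-k}|x|$, which follows from (\ref{eq:Vsize}).

By (\ref{eq:V}) and (\ref{eq:s}), all the terms other than the indicator add up to at most $(C\eta\ell-c\ell^{-2})H_i(x)V(x)$, which is negative for large $K$. The indicator vanishes unless $|x|/2\leq|z|\leq2|x|$. Thus
\begin{equation}\label{eq:inner}
\A_iU(x)\leq2\int_{\{\rho/2\leq|z|\leq2R\}}1_{\{|x+z|\leq2K^{-k}|z|\}}\,\nu_i(dz),\qquad\rho\leq|x|\leq R.
\end{equation}

\textbf{Step 3.} Let $|x|>R$. For $|y|\geq R/2$ and $p=1,2$, we have $|\nabla^pU(y)|\leq K^C2^{-\kappa L}R^{-p}$. Truncating the jumps at $R/2$ and using (\ref{eq:inwindow}), we obtain
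\begin{equation}\label{eq:outer}
\A_iU(x)\leq K^C2^{-\kappa L}R^{-2}1_{\{|x|\leq3R\}}+\int_{\{|z|>R/2\}}U(x+z)\,\nu_i(dz).
\end{equation}
Here $\nu_i(|z|>R/2)\leq CKR^{-2}$ and, by (\ref{eq:Vsize}),
$$U(y)\leq2\cdot1_{\{|y|\leq2^{-L/2}R\}}+C2^{-\kappa L/2}1_{\{|y|\leq2R\}}.$$

All the balls that appear in these bounds and in (\ref{eq:inner}) have radii between $2^n$ and $2^{n'}$. By (\ref{eq:occ}), the expected time spent in such a ball of radius $r$ before time $4^N$ is at most $CK^kr^2$. Evaluate the right sides of (\ref{eq:inner}) and (\ref{eq:outer}) at $X_t$, integrate over $0\leq t\leq4^N$, and take expectations. The results are bounded, respectively, by
$$CK^{-k}\int_{\{|z|\leq2R\}}|z|^2\nu_i(dz)\leq CK^{1-k}\qquad\textrm{and}\qquad K^C2^{-\kappa L/2}.$$
Both are at most $C/K$. Since $U(X_0)=0$, Dynkin's formula gives
$$c\,\PP(\tau\leq4^N)\leq\E\,U(X_{\tau\wedge4^N})\leq C/K.\qedhere$$
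\end{proof}

\begin{proof}[Proof of Theorem \ref{t:trans}]
By Proposition \ref{p:test}, it remains to treat the case where $d=2k\geq4$ and $\sum_n\gamma_n=\infty$. Take the windows of Lemma \ref{l:windows} with $K_*$ large, and let $L_m$, $\rho_m$ and $R_m$ be their parameters. By (\ref{eq:occ}), every switching process satisfies
\begin{equation}\label{eq:exit}
\PP\big(|X_t|\leq2R_m\textrm{ for all }t\leq4^{n_m'}\big)\leq CK_m^k4^{-L_m}\leq1/20.
\end{equation}

Define the level of a point by $\lev(x):=\#\{m:2R_m\leq|x|\}$. Suppose that $\lev(X_0)=m\geq1$, and let
$$\sigma:=4^{n_{m+1}'}\wedge\inf\{t\geq0:|X_t|<\rho_m\textrm{ or }|X_t|>2R_{m+1}\}.$$
Proposition \ref{p:barrier} and (\ref{eq:exit}) give $\PP(\lev(X_\sigma)\geq m+1)\geq9/10$.

We also have to control jumps across several windows. Let $1\leq j<m$ and $g:=\chi(\cdot/(2R_j))$. Then $g(X_0)=0$, and $g(X_\sigma)=1$ if $\lev(X_\sigma)<j$. For $|x|\geq\rho_m$,
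$$\A_ig(x)\leq\int_{\{|z|\geq\rho_m/2\}}1_{\{|x+z|\leq4R_j\}}\,\nu_i(dz).$$
Apply Dynkin's formula, and then (\ref{eq:occ}) in the $j$-th window with $N=n_{m+1}'$. Since $\gamma_l\leq C$ and $R_j/\rho_m\leq2^{-L_m}4^{j-m}$, we get
$$\PP(\lev(X_\sigma)<j)\leq C\frac{K_m}{\rho_m^2}\,K_j^{k-1}R_j^2\Big(K_m+\log\frac{\rho_m}{R_j}\Big)\leq CK_m^{k+1}\frac{R_j}{\rho_m}\leq\frac{4^{j-m}}{100}.$$
It follows that
\begin{equation}\label{eq:contract}
\E\,2^{m-\lev(X_\sigma)}\leq\frac12+\frac2{10}+\frac1{100}\sum_{l\geq1}2^{l+1}4^{-l}<\frac34.
\end{equation}

Restart at $\sigma$ with the new level, and continue in this way for as long as the level is positive. By (\ref{eq:contract}), the successive values of $2^{-\lev}$ form a supermartingale, so level $0$ is reached with probability at most $1/2$. On the complementary event, the factor $3/4$ forces the levels to tend to infinity a.s. The successive stopping times then tend to infinity too, since c\`adl\`ag paths are locally bounded. A visit to $\{|x|<\rho_1\}$ would end the current stage at level $0$. Hence a switching process started in $\{|x|\geq2R_1\}$ visits $\{|x|<\rho_1\}$ with probability at most $1/2$.

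By iterating (\ref{eq:exit}), we see that the expected exit time from $\{|x|\leq2R_1\}$ is at most $2\cdot4^{n_1'}$. The expected total time spent in $\{|x|<\rho_1\}$ is therefore at most $4\cdot4^{n_1'}$, for every switching process. The same bound holds for all translates of this ball, and finitely many of them cover any bounded set.
\end{proof}

\section{Recurrence of symmetric Feller processes below the critical dimension}\label{s3}

In this section, we prove Theorem \ref{t:rec}. We first solve a degenerate steering problem in continuous time. We then pass to nondegenerate random walks, and finally to a smooth rule which depends only on the position. The notation is independent of that in Section \ref{s2}.

Put $m:=k-1$. The assumption on $d$ implies that $d\leq2m+1$, and that $\alpha>1$ if $d=2m+1$. Let $\beta:=\alpha$ if $d=2m+1$, and $\beta:=3/2$ otherwise. Fix constants
$$h:=\frac{2-\alpha}3,\qquad\frac2\beta-1<\gamma<1,\qquad p>5+\frac\beta{\beta-1}.$$
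For a large parameter $R$, put
$$\ell:=\log R,\qquad M:=\lceil\ell\rceil,\qquad r:=R^{-h},\qquad\lambda_j:=\ell^{pj},\quad1\leq j\leq m.$$
The constants $c$ and $C$ below do not depend on $R$.

Write points of $\R^{2m+1}$ as $(x_1,\dots,x_m,z)$, with $x_j\in\R^2$ and $z\in\R$, and let $e:=(1,0)\in\R^2$. For $j\leq m$, let $Y^j$ be the process which performs a standard planar Brownian motion in $x_j$ and does not move the other coordinates. Let
$$Y^k:=(N^1e,\dots,N^me,Z).$$
Here the components are independent, $Z$ is the symmetric stable process with exponent $|\xi|^\beta$, and $N^j$ is the symmetric pure jump L\'evy process on $\R$ with L\'evy measure
$$\frac{\lambda_j}2\sum_{n\in\mathbb Z}R^{-\alpha n}\left(\delta_{R^n}+\delta_{-R^n}\right).$$
The jumps of $N^j$ of size $\pm1$ form a simple random walk $S^j$ with jump rate $\lambda_j$.

Since $\beta>1$, the process $Z$ hits points. Its hitting time $\tau_0$ of the origin satisfies $\E^ze^{-s\tau_0}=u^s(z)/u^s(0)$, where $u^s(z)=(2\pi)^{-1}\int\cos(z\xi)(s+|\xi|^\beta)^{-1}d\xi$ (see \cite[Chapter II]{Ber}). We have $u^s(0)=cs^{1/\beta-1}$ and $u^s(0)-u^s(z)\leq C|z|^{\beta-1}$. Taking $s=1/t$ gives
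\begin{equation}\label{eq:hit}
\PP^z(\tau_0>t)\leq C|z|^{\beta-1}t^{1/\beta-1}.
\end{equation}

\begin{lemma}\label{l:two}
For large $R$, the following hold.
\begin{enumerate}
\item[(i)] A planar Brownian motion started in $\{|x|\leq\ell^{pm+3}\}$ comes within distance $r$ of $\{e,2e,\dots,Me\}$ by time $R$, except with probability at most $C\ell^{-1}\log\ell$.
\item[(ii)] For $1\leq n\leq M$, the process $(S^j,Z)$, started at the origin, hits $(-n,0)$ by time $3M^2/\lambda_j$ with probability at least $cM^{1-2/\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $u(x):=M^{-1}\sum_{n=1}^M\log|x-ne|$ is harmonic away from the points $ne$. At most one of these points is closer to $x$ than $1/2$. Thus $u\geq-h\ell/M-\log2\geq-2$ outside the $M$ open discs of radius $r$. We have $u\leq C\log\ell$ at the starting point, and $u\geq\ell/5$ on the circle $\{|x|=R^{1/4}\}$. By optional stopping, this circle is reached before the discs with probability at most $C\ell^{-1}\log\ell$. The expected time to reach the circle is at most $R^{1/2}$, and Markov's inequality completes the proof.

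(ii) The law of the zero set of $Z$ is invariant under scaling, so we may take $\lambda_j=1$. Let $A:=\{-n\}\times[-1,1]$. By the local limit theorem, the process is in $A$ with probability at least $cM^{-1-2/\beta}$ at each time in $[M^2,2M^2]$. From any starting point, the expected total time in $A$ is at most $\int_0^\infty\min\{1,Ct^{-1/2-1/\beta}\}dt<\infty$. Hence $A$ is hit by time $2M^2$ with probability at least $cM^{1-2/\beta}$. By (\ref{eq:hit}), there is a constant $t_0$ such that, from any point of $A$, with probability at least $c$ the process $Z$ hits $0$ within time $t_0$ while $S^j$ does not jump.
\end{proof}

By a \emph{procedure} we mean a finite sequence of \emph{runs}. In each run we choose an index $i$ on the basis of the past, and move the current point by a fresh copy of $Y^i$ up to a stopping time. By the strong Markov property, we may equivalently resume a single copy of $Y^i$ where it was last stopped. Let
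$$Q:=\{(x_1,\dots,x_m,z):|x_j|\leq2\textrm{ for all }j,\ |z|\leq1\}.$$

\begin{proposition}\label{p:cycle}
Let $\eta>0$. For all large $R$ and every starting point in $Q$, there is a procedure with at most $R$ runs and total duration at most $R^2$ which ends in $(2R)^{-1}Q$ with probability at least $1-\eta$. The procedure depends measurably on the starting point.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We describe the procedure. A \emph{trial} in the $j$-th plane starts and ends with $z=0$, and consists of two runs.
\begin{enumerate}
\item[(a)] Run $Y^j$ until $|x_j-ne|\leq r$ for some $n\in\{1,\dots,M\}$.
\item[(b)] Run $Y^k$. If, within time $3M^2/\lambda_j$, there is a moment when $z=0$ and the increment of $S^j$ in this run equals $-n$, stop at the first such moment and call the trial successful. Otherwise, stop at the first zero of $z$ after time $3M^2/\lambda_j$.
\end{enumerate}
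To \emph{treat} the $j$-th plane is to repeat such trials until one succeeds, but at most $J:=\lceil\ell^\gamma\rceil$ times. A \emph{sweep} treats the planes $1,\dots,m$ in this order. A \emph{descent} runs each $Y^j$, $j\leq m$, until $|x_j|\leq1/R$ or $|x_j|\geq1$. It is successful if it ends with $|x_j|\leq1/R$ for all $j$.

Fix $J_0$ with $(1-(h/2)^m)^{J_0}\leq\eta/2$. The procedure first runs $Y^k$ until $z=0$. It then alternates sweeps and descents until a descent succeeds or $J_0$ descents have been made. All runs are a.s.\ finite, and their number is $O(J)\leq R$. A successful descent ends in $(2R)^{-1}Q$.

\textbf{Step 2.} As $R\to\infty$, each of the following holds with probability tending to one, uniformly in the starting point.
\begin{enumerate}
\item[(1)] \emph{Every treatment ends with a successful trial.} By Lemma \ref{l:two} (ii), a treatment fails with probability at most $\exp(-cJM^{1-2/\beta})$. This tends to zero because $\gamma>2/\beta-1$.
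\item[(2)] \emph{Every treatment of the $j$-th plane uses $Y^k$ for time at most $\ell^{p-1}/\lambda_j$, and the whole procedure uses $Y^k$ for time at most $2\ell$.} By scaling, the duration of (b) is stochastically bounded by $3M^2D/\lambda_j$, where $D$ is the first zero of $Z$ after time $1$. By (\ref{eq:hit}), $\PP(D>t)\leq Ct^{1/\beta-1}$. Our choice of $p$ gives $J\,\PP(D>\ell^{p-5})\to0$, and $3JM^2\ell^{p-5}\leq\ell^{p-1}$. Finally, $\ell^{p-1}/\lambda_j\leq1/\ell$, and by (\ref{eq:hit}) the initial run lasts at most $\ell$ with probability tending to one.
\item[(3)] \emph{While the $j$-th plane is treated, no $S^i$ with $i<j$ jumps.} This follows from (2), since $\lambda_i\ell^{p-1}/\lambda_j\leq1/\ell$.
\item[(4)] \emph{Up to time $2\ell$, each $N^j$ has no jump of size at least $R$, has at most $\ell^{pm+2}$ unit jumps, and the part of $N^j$ made of smaller jumps stays in $[-r/2,r/2]$.} The first two assertions follow from first moments. The third follows from Doob's inequality, since the variance of this part is at most $C\ell^{pm+1}R^{\alpha-2}=o(r^2)$.
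\item[(5)] \emph{Every Brownian run lasts at most $R$.} This is clear for the descents. A run of $Y^j$ either does not move, or ends with $|x_j|\leq M+1$. So, by (2) and (4), every run of type (a) starts with $|x_j|\leq\ell^{pm+3}$. There are at most $mJ_0J$ such runs, and $J\ell^{-1}\log\ell\to0$ because $\gamma<1$. Now apply Lemma \ref{l:two} (i).
\end{enumerate}

\textbf{Step 3.} Suppose that (1)-(4) hold. In the successful trial in the $j$-th plane, the unit jumps cancel $ne$ exactly. For the rest of the sweep, $x_j$ is moved only by the small jumps of $N^j$. Hence every sweep ends with $|x_j|\leq2r$ for all $j$. Since $\log|x|$ is harmonic in the punctured plane, a descent from such a point succeeds with probability at least
$$\left(\frac{\log(1/(2r))}{\log R}\right)^m\geq(h/2)^m.$$
So some descent succeeds with probability at least $1-\eta/2-o(1)$. Under (2) and (5), the total duration is $O(JR)<R^2$. Stopping the procedure at time $R^2$ therefore changes the probability of success by only $o(1)$.
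\end{proof}

Let $\pi:\R^{2m+1}\to\R^d$ be the projection onto the first $d$ coordinates, and let $\|\cdot\|$ be the norm on $\R^d$ with unit ball $\pi(Q)$. Let $W^i$ be a standard Brownian motion in $\R^d$ for $i<k$, and let $W^k$ be a rotationally invariant $\alpha$-stable process in $\R^d$, all independent of the $Y^i$. For $0<\varepsilon\leq1$, put
$$X^i:=\pi Y^i+\varepsilon W^i,\qquad\mu_i:=\textrm{the law of }X^i_1.$$
The measures $\mu_i$ are symmetric and have bounded, continuous and positive densities. They are Gaussian for $i<k$. The L\'evy measure $\nu$ of $N^j$ satisfies
\begin{equation}\label{eq:tail}
\int_\R\min\{1,y^2/u^2\}\,\nu(dy)\leq C\lambda_ju^{-\alpha},\qquad u>0.
\end{equation}
The coordinate $Z$ survives the projection only when $d=2m+1$, in which case $\beta=\alpha$. Thus the exponent of $X^k$ is comparable with $|\xi|^\alpha$, and (i) and (ii) of Theorem \ref{t:rec} hold. Put $\alpha_i:=2$ for $i<k$ and $\alpha_k:=\alpha$. For every integer $n$, the variable $R^{-n}X^i_1$ has the law of $X^i$ at time $R^{-\alpha_in}$.

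\begin{proposition}\label{p:adapted}
For suitable $R$ and $\varepsilon$, there is a closed ball $B\subseteq\R^d$ such that, from every starting point, some adapted walk with step distributions $\mu_1,\dots,\mu_k$ hits $B$ a.s. The walk depends measurably on the starting point.
\end{proposition}

\begin{proof}
Choose $0<\eta\leq1/8$ so small that $\sum_{l\geq0}\min\{2\eta,2^{9-\alpha l}\}\leq1/4$. Then fix a large $R$ as in Proposition \ref{p:cycle}. Say that $x$ has level $n$ if $R^{n-1}<\|x\|\leq R^n$.

Suppose that the walk is at a point $x$ of level $n\geq0$, and rescale space by $R^{-n}$. A step with law $\mu_i$ becomes an increment of $X^i$ over time $\Delta_i:=R^{-\alpha_in}$. Lift $R^{-n}x$ to a point of $Q$ by appending zeros, and carry out the procedure of Proposition \ref{p:cycle} from there, with a fresh copy of $(Y^i,W^i)$ in each run. If a run has duration $\tau$, the walk takes as its steps the first $\lceil\tau/\Delta_i\rceil$ increments of the corresponding $X^i$ over intervals of length $\Delta_i$. The procedure itself ignores $W^i$, and also ignores $Y^i$ after time $\tau$. The resulting walk is adapted to the filtration which records the paths of $(Y^i,W^i)$ over the steps already taken.

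The rescaled final position of the walk differs from the projected final position of the procedure by an error. Each of the at most $R$ runs contributes two terms to this error: a value of $\varepsilon W^i$ at a time at most $R^2+1$, and an increment of $\pi Y^i$ over a time at most $\Delta_i$ following a stopping time. We can therefore fix $\varepsilon$ small and $n_1$ large so that, for $n\geq n_1$, the error has norm at most $1/(2R)$ with probability at least $1-\eta$. Then the change of level $G$ satisfies
$$\PP(G\leq-1)\geq1-2\eta.$$

By (\ref{eq:tail}) and Doob's inequality, $\PP(\sup_{s\leq t}\|X^i_s\|>u)\leq C\lambda_mtu^{-\alpha}$ for $u\geq1$ and all $i$. If $G>l\geq2$, then one of the runs moves the rescaled walk by more than $R^{l-2}$. Since $\lambda_m\leq R$, this gives
$$\PP(G>l)\leq CR^4R^{-\alpha(l-2)}\leq R^{9-\alpha l}.$$
Hence $\PP(G>l)\leq\min\{2\eta,2^{9-\alpha l}\}$ for all $l\geq0$, and
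$$\E\max\{G,-1\}\leq-(1-2\eta)+1/4\leq-1/2.$$
Repeat the construction for as long as the level is at least $n_1$. The nonnegative quantity $\max\{n-n_1+1,0\}$ decreases in conditional expectation by at least $1/2$ in each repetition. Thus the walk reaches $\{\|x\|\leq R^{n_1}\}$ a.s.
\end{proof}

It remains to remove the dependence on the past. We fix the rule on larger and larger sets, following the method of Ornstein \cite{Orn} for stationary strategies. By a \emph{rule} we mean a Borel map $a=(a_1,\dots,a_k)$ from $\R^d$ to the probability vectors. It defines the Markov chain with step distribution $\sum_ia_i(x)\mu_i$ at $x$. Write $P_ig(x):=\int g(x+y)\mu_i(dy)$.

\begin{lemma}\label{l:extend}
Let $D\supseteq B$ be a closed ball and let $a$ be a smooth rule. There are an arbitrarily large concentric ball $D'$ and a smooth rule $a'$, equal to $a$ on $D$, with the following property. From every point of $D$, the chain defined by $a'$ hits $B$ before leaving $D'$ with probability at least $1/2$.
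\end{lemma}

\begin{proof}
Call an adapted walk \emph{admissible} if it uses the rule $a$ whenever it is in $D$. Let $\tau$ be the hitting time of $B$. From every point there is an admissible walk with $\tau<\infty$ a.s. Indeed, follow the walk of Proposition \ref{p:adapted} until it enters $D$, take the prescribed step, and start again. Each prescribed step lands in $B$ with probability bounded away from zero, since the densities are continuous and positive.

For $0<s<1$, the contraction principle gives a Borel function $0\leq w_s\leq1$ such that
$$w_s=1\ \textrm{ on }B,\qquad w_s=s\sum_ia_iP_iw_s\ \textrm{ on }D\setminus B,\qquad w_s=s\max_iP_iw_s\ \textrm{ on }D^c.$$
For an admissible walk $\{\zeta_n\}_{n\geq0}$, the sequence $s^{n\wedge\tau}w_s(\zeta_{n\wedge\tau})$ is a supermartingale. Hence $w_s\to1$ pointwise as $s\to1$. The densities are bounded, so $P_iw_s\to1$ uniformly on $D$. We can thus fix $s$ with $w_s\geq0.9$ on $D$.

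Let $a^*$ be the rule which equals $a$ on $D$, and elsewhere selects the first index attaining the maximum. For its chain the above sequence is a martingale, so $w_s(x)=\E^xs^\tau$. Hence there is $n$ such that $\PP^x(\tau\leq n)\geq0.8$ for all $x\in D$. Choose $D'$ so large that the chain, started in $D$, stays in $D'$ for $n$ steps with probability at least $0.9$.

Mollify $a^*$, and glue the result to $a$ in a thin shell around $D$. This gives smooth rules $a'$ which equal $a$ on $D$ and are arbitrarily close to $a^*$ in $L^1(D')$. From a point of $D$, the chains defined by $a'$ and $a^*$ have the same first step, and all their later positions have uniformly bounded densities. So, for $a'$ close enough to $a^*$, they can be coupled to agree until time $n$ or the exit from $D'$, whichever comes first, with probability at least $0.9$. The required probability is then at least $0.6$.
\end{proof}

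\begin{proof}[Proof of Theorem \ref{t:rec}]
Start with $D=B$ and a constant rule, and apply Lemma \ref{l:extend} repeatedly, with balls increasing to $\R^d$. The rules stabilize on each ball and define a smooth rule $a$. Its chain hits $B$ with probability at least $1/2$ from every point of $\R^d$. By L\'evy's zero-one law, it visits $B$ infinitely often a.s. Any given set of positive Lebesgue measure is reached from $B$ in one step with probability bounded away from zero. Thus the chain is Harris recurrent.

The operator $g\mapsto\sum_ia_i(P_ig-g)$ is bounded on the space of continuous functions vanishing at infinity. It generates a conservative Feller process with symbol $\sum_ia_i(x)(1-\hat\mu_i(\xi))$. This process is the above chain run with a Poisson clock of rate one, so it is Harris recurrent as well.
\end{proof}

\end{document}
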